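\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\z}{\zeta}
\renewcommand{\sp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
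\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exponential Stabilization of Port-Hamiltonian Systems of Arbitrary Order from One End}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear port-Hamiltonian systems of any order on an interval are shown to be exponentially stable if they are strictly dissipative at one end. The Hamiltonian density is assumed to have one-sided limits and to satisfy an integral Zygmund condition, which is weaker than bounded variation. Its jumps have to satisfy a rank condition, and an example of second order shows that this condition cannot be omitted. For partial damping a matrix criterion is given under which asymptotic stability implies exponential stability. The results extend to nonlinear feedback and to hybrid systems. For Euler-Bernoulli beams with coefficients of bounded variation and separated real dissipative boundary conditions, asymptotic and exponential stability turn out to be equivalent.
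\end{abstract}

\section{Introduction}

Transport, wave, Schr\"odinger and beam equations on an interval are instances of the \emph{port-Hamiltonian system} of order $N$
\begin{equation}\label{eq:phs}
\frac{\partial x}{\partial t}(t,\z)=\sum_{k=0}^N P_k\frac{\partial^k(\H x)}{\partial\z^k}(t,\z),\qquad t\ge0,\ \z\in(0,1).
\end{equation}
Let $A$ be the operator given by the right hand side and a set of boundary conditions. Augner and Jacob \cite{AJ} showed that strict dissipation at one end,
\begin{equation}\label{eq:oneend}
\Re\sp{Ax}{x}_\H\le-\kappa\sum_{k=0}^{N-1}|(\H x)^{(k)}(0)|^2,\qquad x\in D(A),
\end{equation}
with $\kappa>0$ implies asymptotic stability for every $N$. We ask when it implies exponential stability.

For $N=1$ it does so if $\H$ is continuously differentiable \cite{VZLM}, Lipschitz continuous \cite{AJ} or of bounded variation \cite{Sch}. Exponential stability of first order systems with skew-adjoint $P_0$ has also been characterized through the fundamental matrices at all frequencies, by Trostorff and Waurick \cite{TW} if these are uniformly bounded and by Kuettler and Waurick \cite{KW} in general.

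Much less is known for $N\ge2$. The results of \cite{AJ} need an even order, a Lipschitz density and further terms at $\z=1$ on the right of \eqref{eq:oneend}. Example 2.18 of \cite{AJ} asserts that \eqref{eq:oneend} alone is insufficient for $N=2$, and in \cite{A20a} the case of the Euler-Bernoulli beam is recorded as unknown. Chains of beams damped at one end are treated in \cite{CDKP,A20b} under a monotonicity condition on the jumps of the coefficients. The results on nonlinear feedback for $N=2$ in \cite{A19,EJP} use traces at both ends and restrictions on $\H'$, $P_0$ and $P_1$.

We prove that \eqref{eq:oneend} implies exponential stability for every order $N$, even or odd, and for a class of densities which contains all continuous functions of bounded variation as well as some nowhere differentiable functions (Theorem \ref{thm:main}). In particular the assertion of \cite[Example 2.18]{AJ} is incorrect, see Remark \ref{rem:compare}. If the dissipation controls any set of more than $N/2$ of the $N$ traces in \eqref{eq:oneend}, asymptotic stability still implies exponential stability. Jumps of $\H$ of any size and direction are allowed for first order systems, for scalar equations and for Euler-Bernoulli beams. For larger systems there is an obstruction which does not exist for $N=1$: a single jump may reflect a wave completely. For this reason the theorem of \cite{Sch} becomes false for $N=2$.

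We work in the frequency domain, as in \cite{AJ}. For $N\ge2$ the resolvent equation has exponentially growing and decaying solutions, so the sideways energy estimate of \cite{CoxZ,VZLM} fails. We therefore transport only the energy of the oscillating solutions and recover the rest by rescaling and compactness. Several ingredients have predecessors. Smoothing the coefficients at the scale of the wavelength goes back to \cite{CDS}, and correcting the energy for Zygmund coefficients to Tarama \cite{Ta}. His idea was used for observability of the scalar wave equation in \cite{FZ} and for hyperbolic systems of constant multiplicity in \cite{CDFM}. The passage to the principal part of boundary conditions belongs to Birkhoff's theory, and Lemma \ref{lem:virial} is related to the regularity theorems for scalar dissipative operators in \cite{Mi,Sh}.

Section \ref{sec:static} deals with static feedback. After the linear algebra of Subsection \ref{sub:waves} we state the main theorem in Subsection \ref{sub:main} and prove the underlying estimate in Subsection \ref{sub:estimate}. Subsection \ref{sub:counter} contains two counterexamples and Subsection \ref{sub:nonlinear} the extension to nonlinear feedback. Finite-dimensional controllers are added in Section \ref{sec:hybrid}, and Section \ref{sec:beam} applies the results to the Euler-Bernoulli beam.

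\section{Port-Hamiltonian Systems with Static Feedback}\label{sec:static}

Let $P_0,\dots,P_N\in\C^{d\times d}$ with $P_k^*=(-1)^{k-1}P_k$ for $k\ge1$ and $P_N$ invertible. The density $\H$ is a measurable function on $(0,1)$ with values in
\[
\cK=\{h\in\C^{d\times d}: h=h^*,\ c_0I\le h\le c_1I\},\qquad 0<c_0\le c_1.
\]
The space $X=L_2(0,1;\C^d)$ carries the inner product $\sp xy_\H=\int_0^1x^*\H y\,d\z$ and the associated norm $\norm\cdot$. We set
\[
A_0x=\sum_{k=0}^NP_k(\H x)^{(k)},\qquad D(A_0)=\{x\in X:\H x\in H^N(0,1;\C^d)\}.
\]
This operator is closed and its graph norm is equivalent to $\norm{\H\,\cdot}_{H^N}$ \cite[Lemma 2.1]{AJ}. We always write $u=\H x$ and
\[
\Phi_ju=(u(j),\dots,u^{(N-1)}(j))\in\C^{Nd},\qquad \Phi u=(\Phi_1u,\Phi_0u).
\]
The letter $C$ denotes constants which may change from line to line.

Let $Q$ be the Hermitian matrix with blocks $Q_{jk}=(-1)^jP_{j+k+1}$ for $j+k\le N-1$ and $Q_{jk}=0$ otherwise, where $0\le j,k\le N-1$. For $v=(v_1,v_0)$ and $\tilde v=(\tilde v_1,\tilde v_0)$ in $\C^{2Nd}$ put
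\[
q(v,\tilde v)=v_1^*Q\tilde v_1-v_0^*Q\tilde v_0,\qquad q(v)=q(v,v).
\]
Integration by parts gives
\begin{equation}\label{eq:balance}
2\Re\sp{A_0x}x_\H=q(\Phi u)+2\Re\sp{P_0u}u_{L_2},\qquad x\in D(A_0).
\end{equation}
A subspace $\cN\subset\C^{2Nd}$ is \emph{neutral} if $q$ vanishes on it. For such a subspace we define
\[
f_\cN(x)=\dist(\Phi u,\cN)^2,\qquad x\in D(A_0).
\]

Boundary conditions are given by a subspace $\cL\subset\C^{2Nd}$ of dimension $Nd$, and $A$ is the restriction of $A_0$ to $\{x:\Phi u\in\cL\}$. We use two known results.
\begin{itemize}
\item If $A$ is dissipative, it generates a contraction semigroup $(T(t))_{t\ge0}$ and has compact resolvent (\cite{LZM}, \cite[Theorem 2.3]{AJ}).
\item A bounded $C_0$-semigroup on a Hilbert space is exponentially stable if and only if the resolvent of its generator exists and is uniformly bounded on $i\R$ (Gearhart-Pr\"uss Theorem, \cite{Pr}).
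\end{itemize}

Let $A$ be dissipative. Inserting test functions in \eqref{eq:balance} we see that $P_0+P_0^*\le0$. Cutting off near the end points we find for every $v\in\cL$ a null sequence $(x_n)$ in $X$ with $\Phi u_n=v$, whence $q\le0$ on $\cL$. Therefore
\[
\cN_A=\{v\in\cL:q(v)=0\}
\]
is a neutral subspace, which we call the \emph{lossless subspace} of $A$. Since $-q$ is positive definite on $\cL/\cN_A$, we have
\begin{equation}\label{eq:loss}
f_{\cN_A}(x)\le-C\Re\sp{Ax}x_\H,\qquad x\in D(A).
\end{equation}

\subsection{Propagating and Evanescent Waves}\label{sub:waves}

Write a frequency as $\beta=\sigma r^N$ with $\sigma\in\{1,-1\}$ and $r>0$. On the length scale $1/r$ the equation $A_0x=i\beta x$ is modelled by
\begin{equation}\label{eq:model}
w^{(N)}=K(h)w,\qquad K(h)=i\sigma P_N^{-1}h^{-1},
\end{equation}
where $h$ is a positive definite matrix. We suppress $\sigma$ in the notation. For $V=(w,\dots,w^{(N-1)})$ this equation reads $V'=M(h)V$, where
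\[
M(h)(a_0,\dots,a_{N-1})=(a_1,\dots,a_{N-1},K(h)a_0).
\]
Let $J$ be the invertible Hermitian matrix obtained from $Q$ by keeping only the blocks with $j+k=N-1$. If $V,\tilde V$ are formed in this way from arbitrary smooth functions $w,\tilde w$, then
\begin{equation}\label{eq:green}
(V^*J\tilde V)'=(P_Nw^{(N)})^*\tilde w+w^*P_N\tilde w^{(N)}.
\end{equation}
For solutions of \eqref{eq:model} the right hand side is zero, so that
\begin{equation}\label{eq:JM}
M(h)^*J+JM(h)=0.
\end{equation}

The matrix $i^{-N}K(h)$ is similar to the invertible Hermitian matrix
\[
\sigma h^{-1/2}(i^{N-1}P_N)^{-1}h^{-1/2},
\]
and $M^N=\diag(K,\dots,K)$. Hence $M(h)$ is diagonalizable and its eigenvalues lie on the $2N$ open rays $\{z\ne0:(z/i)^N\in\R\}$. We denote by $\Pi_s,\Pi_u,\Pi_+,\Pi_-$ its spectral projections for $\{\Re z<0\}$, $\{\Re z>0\}$, $i(0,\infty)$ and $i(-\infty,0)$, and put $\Pi_c=\Pi_++\Pi_-$. For $h$ in a compact set these are Riesz integrals over fixed contours. They are therefore smooth in $h$ and of constant rank, even where eigenvalues cross. The range $E_c$ of $\Pi_c$ describes \emph{propagating} waves, and the ranges $E_s,E_u$ of $\Pi_s,\Pi_u$ describe \emph{evanescent} waves. The spaces
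\[
E_{cs}=E_c\oplus E_s,\qquad E_{cu}=E_c\oplus E_u
\]
consist of the initial values of the solutions which are bounded on $[0,\infty)$ and on $(-\infty,0]$, respectively.

\begin{lemma}\label{lem:S}
The matrix $S(h)=\sigma J(\Pi_+(h)-\Pi_-(h))$ has the following properties.
\begin{enumerate}
\item $S$ is Hermitian, $M^*S+SM=0$, and for $h\in\cK$ and $v\in\C^{Nd}$
\[
C^{-1}|\Pi_c(h)v|^2\le v^*S(h)v\le C|\Pi_c(h)v|^2.
\]
\item There is a matrix $Z(h,\eta)$, smooth in $h$ near $\cK$ and real linear in the Hermitian matrix $\eta$, with
\[
M(h)^*Z(h,\eta)+Z(h,\eta)M(h)=-dS(h)[\eta].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1.) By \eqref{eq:JM} eigenvectors for $z$ and $z'$ are $J$-orthogonal unless $\bar z+z'=0$. An eigenvector for $i\mu$, $\mu\in\R$, has the form $v=((i\mu)^ka)_{k}$ with $(i\mu)^NP_Na=i\sigma h^{-1}a$. Thus
\[
v^*Jv=N(i\mu)^{N-1}a^*P_Na=\frac{N\sigma}{\mu}\,a^*h^{-1}a.
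\]
For a general $v$ we get $v^*Sv=N\sum_\mu|\mu|^{-1}a_\mu^*h^{-1}a_\mu$, where $a_\mu$ belongs to the component of $v$ in the eigenspace for $i\mu$. This number is real, depends only on $\Pi_cv$, and is positive if $\Pi_cv\neq0$. The bounds follow by compactness. The identity follows from \eqref{eq:JM}, since $M$ commutes with $\Pi_\pm$.

2.) We solve a commutator equation as in adiabatic theory \cite{ASY}. Let a dot denote the derivative in the direction $\eta$, let $R=(z-M)^{-1}$, and let $\gamma_\pm$ be the contours defining $\Pi_\pm$. Put
\[
F_\pm=\frac1{2\pi i}\oint_{\gamma_\pm}R\dot MR^2\,dz.
\]
From $MR=RM=zR-I$ and $\oint R^2dz=0$ we obtain
\[
MF_\pm-F_\pm M=\frac1{2\pi i}\oint_{\gamma_\pm}(R\dot MR-\dot MR^2)\,dz=\dot\Pi_\pm.
\]
By \eqref{eq:JM} the matrix $Z=\sigma J(F_+-F_-)$ is as required.
\end{proof}

\begin{definition}
A pair $(h_-,h_+)$ of positive definite matrices is \emph{transmitting} if $E_u(h_-)\cap E_{cs}(h_+)=\{0\}$ for both signs $\sigma$.
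\end{definition}

This means that no nonzero bounded wave to the right of a jump from $h_-$ to $h_+$ continues as a purely evanescent wave to the left. The mirrored property
\begin{equation}\label{eq:mirror}
E_{cu}(h_-)\cap E_s(h_+)=\{0\}
\end{equation}
then holds as well. Indeed, $E_u$ is $J$-orthogonal to $E_{cu}$ and $E_s$ is $J$-orthogonal to $E_{cs}$. As $J$ is invertible, it follows that $\dim E_u=\dim E_s$ and that these are pairs of $J$-orthogonal complements. For a transmitting pair we thus have $E_u(h_-)\oplus E_{cs}(h_+)=\C^{Nd}$, and \eqref{eq:mirror} follows by taking complements.

For $N=2$ the spaces are easily written down. The matrix $B=-i\sigma P_2$ is Hermitian, and $K(h)=B^{-1}h^{-1}$ is self-adjoint for the inner product given by $h^{-1}$. Let $Y_h^+$ and $Y_h^-$ be its positive and negative spectral subspaces. Since $B=h^{-1}K^{-1}$, the form $\pm a^*Ba$ is positive definite on $Y^\pm_h$. Let $\pi_h$ be the projection onto $Y_h^+$ along $Y^-_h$ and $\Gamma_h=(K(h)|_{Y_h^+})^{1/2}$. Then
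\begin{equation}\label{eq:N2}
\begin{gathered}
E_u(h)=\{(a,\Gamma_ha):a\in Y_h^+\},\\
E_{cs}(h)=\{(a,b):\pi_hb=-\Gamma_h\pi_ha\},\qquad
E_{cu}(h)=\{(a,b):\pi_hb=\Gamma_h\pi_ha\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:transmitting}
The transmitting pairs form an open set. A pair $(h_-,h_+)$ is transmitting in each of the following cases.
\begin{enumerate}
\item $N=1$.
\item $h_-P_N$ and $h_+P_N$ commute, for example $d=1$ or $h_-=h_+$.
\item $N=2$, and $d\le2$ or $iP_2$ is definite.
\end{enumerate}
\end{lemma}

\begin{proof}
Openness follows from the continuity of the projections.

1.) Here $E_u=\{0\}$.

2.) The matrices $K(h_\pm)$ have a common basis of eigenvectors, in which \eqref{eq:model} decouples. If $K(h_\pm)a=\lambda_\pm a$ with $a\ne0$, then $\lambda_\pm a^*P_Na=i\sigma a^*h_\pm^{-1}a$, so $\lambda_+/\lambda_->0$. The roots of $z^N=\lambda_-$ with $\Re z>0$ and those of $z^N=\lambda_+$ with $\Re z\le0$ are therefore $N$ distinct numbers altogether. The corresponding vectors $(1,z,\dots,z^{N-1})$ are linearly independent.

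3.) The dimension of $Y_h^+$ is the number of positive eigenvalues of $B$, so it is $0$, $1$ or $d$. In the first case $E_u=\{0\}$. Otherwise let $a\in Y^+_{h_-}$ satisfy
\[
\pi_{h_+}\Gamma_{h_-}a+\Gamma_{h_+}\pi_{h_+}a=0.
\]
If the dimension is $1$, then $\Gamma_{h_\pm}$ are positive numbers and $a\in Y^+_{h_-}\cap Y^-_{h_+}=\{0\}$. If it is $d$, then $\pi_{h_+}=I$ and both $\Gamma_{h_\pm}$ are positive definite for the inner product given by $B$. Again $a=0$.
\end{proof}

\subsection{Sufficient Conditions for Exponential Stability}\label{sub:main}

We first describe the class of densities.

\begin{definition}
The density $\H$ is \emph{admissible} if
\begin{itemize}
\item[(H1)] it has one-sided limits at every point of $[0,1]$,
\item[(H2)] $\int_\delta^{1-\delta}|\H(\z+\delta)-2\H(\z)+\H(\z-\delta)|\,d\z\le C\delta$ for $0<\delta<\frac12$,
\item[(H3)] $(\H(\z-),\H(\z+))$ is transmitting for every $\z\in(0,1)$.
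\end{itemize}
We then set $\H(\z)=\H(0+)$ for $\z\le0$ and $\H(\z)=\H(1-)$ for $\z\ge1$.
\end{definition}

Functions of bounded variation satisfy (H1) and (H2). So do the functions of the Zygmund class, which contains the nowhere differentiable function $\sum_n2^{-n}\cos(2^n\z)$. By Lemma \ref{lem:transmitting}, condition (H3) holds if $\H$ is continuous or has sufficiently small jumps, and it always holds if $N=1$, if $d=1$, or if $N=d=2$.

Next we describe the condition on the damping. For $v\in\C^{2Nd}$ let $v^{[k]}$ be obtained from $v$ by keeping the two blocks which correspond to $k$-th derivatives and replacing all others by zero. The \emph{leading part} of $v\ne0$ is $v^{[k]}$ for the least $k$ with $v^{[k]}\ne0$. The \emph{principal part} $\cN^\infty$ of a subspace $\cN$ is the span of the leading parts of its nonzero elements. It is invariant under each map $v\mapsto v^{[k]}$.

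\begin{definition}
A neutral subspace $\cN$ has \emph{property} (D) if for both signs $\sigma$ every
\[
(v_1,v_0)\in\cN^\infty\cap\big(E_{cu}(\H(1))\times E_{cs}(\H(0))\big)
\]
satisfies $\Pi_c(\H(1))v_1=0$ or $\Pi_c(\H(0))v_0=0$.
\end{definition}

This is a matter of linear algebra. It involves only $\cN$, $P_N$, $\H(0)$ and $\H(1)$, and no frequency parameter. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\ge1$, let $\H$ be admissible and let $A$ be dissipative.
\begin{enumerate}
\item If \eqref{eq:oneend} holds for some $\kappa>0$, then $(T(t))_{t\ge0}$ is exponentially stable.
\item Assume that for some $\kappa>0$ and some set $\cI\subset\{0,\dots,N-1\}$ with more than $N/2$ elements
\[
\Re\sp{Ax}x_\H\le-\kappa\sum_{k\in\cI}|(\H x)^{(k)}(0)|^2,\qquad x\in D(A).
\]
Then $(T(t))_{t\ge0}$ is exponentially stable if and only if $A$ has no eigenvalue on $i\R$.
\item The same equivalence holds whenever $\cN_A$ has property {\rm(D)}.
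\end{enumerate}
\end{theorem}

The end point $0$ may be replaced by $1$, and the boundary conditions need not be separated. The theorem rests on an estimate for the maximal operator $A_0$, which we prove in the next subsection.

\begin{proposition}\label{prop:estimate}
Let $\H$ be admissible and let $\cN$ be a neutral subspace with property {\rm(D)}. There are $C,r_0>0$ such that for all $x\in D(A_0)$, $r\ge r_0$ and $\beta=\pm r^N$
\begin{equation}\label{eq:estimate}
\sum_{k=0}^{N-1}r^{-k}\norm{u^{(k)}}_{L_\infty}\le C\Big(r^{1-N}\norm{(i\beta-A_0)x}+f_\cN(x)^{1/2}\Big).
\end{equation}
\end{proposition}

In the terminology of \cite{AJ}, the function $f_\cN$ thus has the property AIEP. To verify (D) we use the following lemma.

\begin{lemma}\label{lem:majority}
Let $\cI\subset\{0,\dots,N-1\}$ have more than $N/2$ elements and let $j\in\{0,1\}$. If $\cN$ is neutral and the blocks of $v_j$ with index in $\cI$ vanish for all $(v_1,v_0)\in\cN$, then $\cN$ has property {\rm(D)}.
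\end{lemma}

\begin{proof}
The same blocks vanish on $\cN^\infty$. So it is enough to show that a solution $w$ of \eqref{eq:model} is zero if it is bounded on a half-line and $w^{(k)}(0)=0$ for $k\in\cI$. After diagonalizing $K(h)$ we may assume $w^{(N)}=\lambda w$ with a scalar $\lambda\ne0$. The $N$-th roots of $\lambda$ in the closed left or right half-plane are consecutive. They have the form $ze^{2\pi il/N}$, $0\le l<p$, with $p\le\lfloor N/2\rfloor+1\le\#\cI$. Hence $w^{(k)}(0)=z^k\psi(e^{2\pi ik/N})$ for a polynomial $\psi$ of degree less than $p$. It has at least $p$ distinct zeros, so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
3.) An eigenvalue on $i\R$ excludes stability. If there is none, the resolvent exists on $i\R$ by compactness. Let $x\in D(A)$ and $y=(i\beta-A)x$. Then $f_{\cN_A}(x)\le C\norm y\norm x$ by \eqref{eq:loss}. For large $|\beta|$ Proposition \ref{prop:estimate} gives
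\[
\norm x\le C\norm y+C\norm y^{1/2}\norm x^{1/2},
\]
hence $\norm x\le C\norm y$. The Gearhart-Pr\"uss Theorem applies.

2.) By the cut-off argument preceding \eqref{eq:loss} we have $q(\Phi u)\le-2\kappa\sum_{k\in\cI}|u^{(k)}(0)|^2$ on $D(A)$. Thus Lemma \ref{lem:majority} applies to $\cN_A$.

1.) If $Ax=i\beta x$, then $\Phi_0u=0$ by \eqref{eq:oneend}. Uniqueness for linear ordinary differential equations gives $x=0$, and we use part 2.
\end{proof}

\begin{remark}\label{rem:compare}
Parts 1 and 2 contain Propositions 2.12, 2.14 and 2.16 of \cite{AJ}, without the terms at the second end point. Part 3 does the same for Proposition 2.19 there. In that situation $v_0=(0,b)$ with $b^*P_2b=0$ on $\cN_A^\infty$. By \eqref{eq:N2} such a vector lies in $E_{cs}(h)$ only if $b\in Y^-_h$, that is, only if $b=0$.

Part 1 also applies to $Ax=ix''$ with $x'(0)=-ikx(0)$ and $x'(1)=\alpha x(1)$, where $k>0$ and $\alpha\in\R$. Example 2.18 of \cite{AJ} claims that the resolvent of this operator is unbounded as $\beta\to+\infty$. One can see directly that this is not so, because
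\[
\Im\sp x{(i\beta-A)x}_{L_2}=\beta\norm x^2+\norm{x'}^2-\alpha|x(1)|^2\ge(\beta-C)\norm x^2.
\]
\end{remark}

\subsection{The High Frequency Estimate}\label{sub:estimate}

In this subsection $\H$ is admissible and $\sigma$ is fixed. We need two lemmas on the boundary and two on the interior. Let $\Lambda_rv=\sum_kr^{-k}v^{[k]}$.

\begin{lemma}\label{lem:principal}
Let $\cN$ be a neutral subspace.
\begin{enumerate}
\item If $r_n\to\infty$, $y_n\in\Lambda_{r_n}\cN$ and $y_n\to v$, then $v\in\cN^\infty$.
\item $v_1^*J\tilde v_1-v_0^*J\tilde v_0=0$ for all $v,\tilde v\in\cN^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $(b_i)$ of $\cN$ adapted to the decreasing subspaces $\{v\in\cN:v^{[l]}=0\text{ for }l<k\}$. The leading parts $b_i^{[k_i]}$ form a basis of $\cN^\infty$.

1.) The basis vectors $r^{k_i}\Lambda_rb_i$ of $\Lambda_r\cN$ converge to the linearly independent vectors $b_i^{[k_i]}$ as $r\to\infty$. So the coefficients of $y_n$ in these bases are bounded, and $v\in\cN^\infty$.

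2.) For $v=b_i^{[k_i]}$ and $\tilde v=b_j^{[k_j]}$ the expression vanishes unless $k_i+k_j=N-1$. In that case it equals $q(b_i,b_j)$, because the blocks of $Q$ below the antidiagonal are zero. By polarization $q(b_i,b_j)=0$.
\end{proof}

The next lemma says that lossless boundary values cannot carry a purely evanescent wave. This is why no hypothesis is needed at the undamped end. The proof is a virial argument.

\begin{lemma}\label{lem:virial}
Let $\cN$ be neutral and let $h_0,h_1$ be positive definite. If $v\in\cN^\infty$ satisfies $v_1\in E_u(h_1)$ and $v_0\in E_s(h_0)$, then $v=0$.
\end{lemma}

\begin{proof}
Let $w_j$ solve \eqref{eq:model} with $h=h_j$ and initial value $v_j$. Then $w_1$ decays exponentially at $-\infty$ and $w_0$ at $+\infty$, with all derivatives. Put $\tilde w_j(s)=sw_j'(s)$. We have $\tilde w_j^{(k)}=sw_j^{(k+1)}+kw_j^{(k)}$. Thus the initial values of $(\tilde w_1,\tilde w_0)$ form the vector $\tilde v=\sum_kkv^{[k]}\in\cN^\infty$, and
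\[
P_N\tilde w_j^{(N)}=i\sigma h_j^{-1}(\tilde w_j+Nw_j).
\]
By \eqref{eq:green} we get $(V_j^*J\tilde V_j)'=iN\sigma w_j^*h_j^{-1}w_j$. Integration and Lemma \ref{lem:principal} yield
\[
0=v_1^*J\tilde v_1-v_0^*J\tilde v_0=iN\sigma\Big(\int_{-\infty}^0w_1^*h_1^{-1}w_1\,ds+\int_0^\infty w_0^*h_0^{-1}w_0\,ds\Big).
\]
Hence $w_0=w_1=0$.
\end{proof}

Let $\mathcal P$ consist of all pairs $(\H(\z-),\H(\z+))$ and all pairs $(h,h)$ with $h\in\cK$. By (H1) only finitely many jumps exceed any given positive size. Hence $\mathcal P$ is a compact set of transmitting pairs.

\begin{lemma}\label{lem:step}
There is a constant $C_0$ with the following property. Let $(h_-,h_+)\in\mathcal P$ and $s_0\in\R$, and put $h(s)=h_-$ for $s<s_0$ and $h(s)=h_+$ for $s>s_0$. Then every bounded solution of $V'=M(h(s))V$ on $\R$ satisfies
\[
\sup_\R|V|^2\le C_0\,V(s)^*S(h(s))V(s),\qquad s\ne s_0.
\]
\end{lemma}

\begin{proof}
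Boundedness means that $v=V(s_0)$ satisfies $\Pi_s(h_-)v=\Pi_u(h_+)v=0$. Each of the two maps
\[
y\mapsto\big(\Pi_s(h_-)y,\ \Pi_u(h_+)y,\ \Pi_c(h_\pm)y\big)
\]
is injective, by the definition of a transmitting pair and by \eqref{eq:mirror}. By compactness they are bounded below uniformly on $\mathcal P$. So $|v|^2\le Cv^*S(h_\pm)v$ for both signs. By Lemma \ref{lem:S} the function $V^*S(h)V$ is constant on each side of $s_0$. Finally $\sup|V|\le C|v|$. Indeed, uniformly for $h\in\cK$, the matrix $e^{sM(h)}$ is bounded on $E_s(h)$ for $s\ge0$, on $E_u(h)$ for $s\le0$, and by Lemma \ref{lem:S} on $E_c(h)$ for all $s$.
\end{proof}

\begin{lemma}\label{lem:propagation}
Let $r_n\to\infty$ and let $U_n:[0,1]\to\C^{Nd}$ be absolutely continuous with $|U_n|\le1$ and
\begin{equation}\label{eq:approx}
|U_n'-r_nM(\H)U_n|\le C|U_n|+g_n\quad\text{a.e.},\qquad\norm{g_n}_{L_1}\to0.
\end{equation}
Assume that $U_n(j)\to v_j$ for $j=0,1$. Then
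\begin{enumerate}
\item $v_0\in E_{cs}(\H(0))$ and $v_1\in E_{cu}(\H(1))$,
\item $\Pi_c(\H(0))v_0=0$ if and only if $\Pi_c(\H(1))v_1=0$,
\item if $v_0=v_1=0$, then $U_n\to0$ uniformly on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Rescaling.} Let $\z_n\in[0,1]$ and $V_n(s)=U_n(\z_n+s/r_n)$. Along a subsequence $\z_n\to\z_*$ and $r_n(\z_*-\z_n)\to s_0\in[-\infty,\infty]$. Then
\[
\H(\z_n+s/r_n)\to h(s):=\begin{cases}\H(\z_*-),&s<s_0,\\ \H(\z_*+),&s>s_0.\end{cases}
\]
By \eqref{eq:approx} the difference $V_n'-M(\H(\z_n+\cdot/r_n))V_n$ tends to zero in $L_1$ on every bounded interval on which the $V_n$ are eventually defined. By the Arzel\`a-Ascoli Theorem and dominated convergence, a further subsequence converges uniformly on such intervals to a solution of $V'=M(h(s))V$ with $|V|\le1$.

For $\z_n=j\in\{0,1\}$ the limit is determined by $v_j$. So for the whole sequence
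\begin{equation}\label{eq:layer}
U_n(j+s/r_n)\to e^{sM(\H(j))}v_j
\end{equation}
locally uniformly, where $s\ge0$ if $j=0$ and $s\le0$ if $j=1$. These limits are bounded, which proves 1.

\emph{Step 2: The energy of the propagating waves.} Let $\phi\in C_c^\infty(-1,1)$ be even and nonnegative with integral $1$, and put
\[
H_n(\z)=\int\phi(t)\H(\z-t/r_n)\,dt\in\cK.
\]
Then $|H_n'|\le Cr_n$. Write $\Delta_\delta\H=\H(\cdot+\delta)-2\H+\H(\cdot-\delta)$. Since $\H$ is bounded, and constant on both sides of $[0,1]$, (H2) gives $\norm{\Delta_\delta\H}_{L_1(\R)}\le C|\delta|$ for $|\delta|<\frac12$. We have
\begin{gather*}
H_n-\H=\frac12\int\phi(t)\Delta_{t/r_n}\H\,dt,\qquad H_n''=\frac{r_n^2}2\int\phi''(t)\Delta_{t/r_n}\H\,dt,\\
\int_\R\operatorname{tr}\big((H_n')^2\big)\,d\z=-\int_\R\operatorname{tr}(H_nH_n'')\,d\z.
\end{gather*}
Consequently the functions
\[
a_n=1+r_n|\H-H_n|+r_n^{-1}\big(|H_n''|+|H_n'|^2\big)
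\]
satisfy
\begin{equation}\label{eq:an}
\sup_n\int_0^1a_n\,d\z<\infty.
\end{equation}
For $\ell>0$ let $\Omega_{n,\ell}=[0,\ell/r_n]\cup[1-\ell/r_n,1]$. As $\H$ is continuous at $0$ and $1$, we have $a_n/r_n\to0$ uniformly on $\Omega_{n,\ell}$. Hence for every fixed $\ell$
\begin{equation}\label{eq:anlayer}
\int_{\Omega_{n,\ell}}a_n\,d\z\to0.
\end{equation}

With $S$ and $Z$ from Lemma \ref{lem:S} define
\[
\Theta_n=S(H_n)+r_n^{-1}Z(H_n,H_n'),\qquad e_n=\Re(U_n^*\Theta_nU_n).
\]
The matrices $\Theta_n$ are uniformly bounded, and Lemma \ref{lem:S} gives
\[
\Theta_n'+r_n\big(M(H_n)^*\Theta_n+\Theta_nM(H_n)\big)=r_n^{-1}\frac d{d\z}Z(H_n,H_n').
\]
The right hand side is bounded by $Ca_n$. Moreover $|U_n'-r_nM(H_n)U_n|\le Ca_n|U_n|+g_n$. It follows that
\begin{equation}\label{eq:energy}
|e_n'|\le C\big(a_n|U_n|^2+g_n\big)\quad\text{a.e.}
\end{equation}
For $j=0,1$ we have $H_n(j)\to\H(j)$ and $H_n'(j)/r_n\to0$, so that
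\begin{equation}\label{eq:ends}
e_n(j)\to v_j^*S(\H(j))v_j.
\end{equation}

\emph{Step 3: Control of the evanescent waves.} Let $m_n(\z)=\max_{[0,\z]}|e_n|$. We claim that for every $\varepsilon>0$ there is $\ell>0$ such that for all large $n$
\begin{equation}\label{eq:control}
|U_n(\z)|^2\le C_0m_n(\z)+\varepsilon,\qquad\z\in[0,1]\setminus\Omega_{n,\ell}.
\end{equation}
Otherwise, along a subsequence, the inequality fails at points $\z_n$ with $r_n\z_n\to\infty$ and $r_n(1-\z_n)\to\infty$. Step 1 produces a bounded solution $V$ on the whole line. Lemma \ref{lem:step} applies to it, also if $s_0=\pm\infty$, because $h$ is then constant. Fix $s<0$ with $|s-s_0|>1$ and put $\eta_n=\z_n+s/r_n$, which lies in $[0,\z_n]$ for large $n$. By dominated convergence $H_n(\eta_n)\to h(s)$ and $H_n'(\eta_n)/r_n\to0$. Therefore
\[
|V(0)|^2\ge\varepsilon+C_0\lim_ne_n(\eta_n)=\varepsilon+C_0V(s)^*S(h(s))V(s)\ge\varepsilon+|V(0)|^2,
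\]
a contradiction.

\emph{Step 4: Conclusion.} Assume $\Pi_c(\H(0))v_0=0$, so that $e_n(0)\to0$. We integrate \eqref{eq:energy}, using \eqref{eq:anlayer} on $\Omega_{n,\ell}$ and \eqref{eq:control} elsewhere. Together with \eqref{eq:an} this gives
\[
m_n(\z)\le o(1)+C\varepsilon+C\int_0^\z a_nm_n\,d\z'
\]
uniformly in $\z$, with $C$ independent of $\varepsilon$ and $n$. Gronwall's Lemma and \eqref{eq:an} yield $\limsup m_n(1)\le C\varepsilon$. Hence $m_n(1)\to0$, and \eqref{eq:ends} shows $\Pi_c(\H(1))v_1=0$. For the converse use $\max_{[\z,1]}|e_n|$ in place of $m_n(\z)$, take $s>0$ in Step 3 and integrate from the right. This proves 2.

If $v_0=v_1=0$, then $\sup_{\Omega_{n,\ell}}|U_n|\to0$ by \eqref{eq:layer}. With \eqref{eq:control} and $m_n(1)\to0$ we obtain $\limsup\norm{U_n}_{L_\infty}^2\le\varepsilon$ for every $\varepsilon>0$. This proves 3.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
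Suppose that the estimate fails. Then there are a sign $\sigma$, numbers $r_n\to\infty$ and $x_n\in D(A_0)$ such that
\[
U_n=(u_n,r_n^{-1}u_n',\dots,r_n^{1-N}u_n^{(N-1)}),\qquad y_n=(i\sigma r_n^N-A_0)x_n
\]
satisfy $\norm{U_n}_{L_\infty}=1$ and $r_n^{1-N}\norm{y_n}\to0$, and $f_\cN(x_n)\to0$. All blocks of $U_n'-r_nM(\H)U_n$ vanish except the last one, which equals
\[
-r_n^{1-N}P_N^{-1}\Big(y_n+\sum_{k=0}^{N-1}P_ku_n^{(k)}\Big).
\]
So \eqref{eq:approx} holds. Passing to a subsequence we may assume
\[
\Lambda_{r_n}\Phi u_n=(U_n(1),U_n(0))\to v=(v_1,v_0).
\]
For $r\ge1$ the map $\Lambda_r$ is a contraction, so $\dist(\Lambda_{r_n}\Phi u_n,\Lambda_{r_n}\cN)\to0$. Lemma \ref{lem:principal} gives $v\in\cN^\infty$. By part 1 of Lemma \ref{lem:propagation} and property (D), one of the vectors $\Pi_c(\H(j))v_j$ vanishes. By part 2 both vanish. Thus $v_1\in E_u(\H(1))$ and $v_0\in E_s(\H(0))$, and Lemma \ref{lem:virial} gives $v=0$. Now part 3 contradicts $\norm{U_n}_{L_\infty}=1$.
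\end{proof}

\subsection{Densities Which Are Not Admissible}\label{sub:counter}

Condition (H3) cannot be removed from part 1 of Theorem \ref{thm:main}, even for a step function with one jump. By Lemma \ref{lem:transmitting} the following example has the least possible order, and the least possible $d$ for that order.

\begin{example}[Total Reflection]
Let $N=2$, $d=3$, $P_0=P_1=0$ and $P_2=iB$ with $B=\diag(1,1,-1)$. The boundary conditions
\[
u'(0)=-iBu(0),\qquad u(1)=0
\]
give $\Re\sp{Ax}x_\H=-\frac12(|u(0)|^2+|u'(0)|^2)$, so \eqref{eq:oneend} holds. The vectors
\[
p_1=(1,3,3)^\top,\qquad p_2=(3,3,4)^\top,\qquad p_3=(3,5,6)^\top
\]
are mutually $B$-orthogonal, and $p_j^*Bp_j$ equals $1$, $2$ and $-2$, respectively. Define the positive definite matrices
\[
G_-=B\big(p_1p_1^*+\tfrac{25}2p_2p_2^*+p_3p_3^*\big)B,\qquad G_+=\diag\big(121,\tfrac19,1\big),
\]
and let $\H=G_-^{-1}$ on $(0,\frac12)$ and $\H=G_+^{-1}$ on $[\frac12,1)$. Then $BG_-p_1=p_1$ and $BG_-p_2=25p_2$. Hence
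\[
w(s)=\begin{cases}4e^sp_1-e^{5s}p_2,&s\le0,\\ \big(e^{-11s},\ 9e^{-s/3},\ 8\cos s-8\sin s\big)^\top,&s\ge0\end{cases}
\]
solves $w''=BG_\pm w$ for $\pm s>0$. Both formulas give $w(0)=(1,9,8)^\top$ and $w'(0)=-(11,3,8)^\top$.

Let $r_n=2\pi n+\frac\pi2$ and $u_n(\z)=w(r_n(\z-\frac12))$. Then $u_n\in H^2$ and $(ir_n^2-A_0)\H^{-1}u_n=0$. The third component keeps $\norm{u_n}_{L_2}$ away from zero, and it vanishes at $\z=1$. The values $u_n(0)$, $u_n'(0)$ and $u_n(1)$ are therefore $O(e^{-r_n/6})$. Subtracting from $u_n$ the quadratic polynomial with these three values and multiplying by $\H^{-1}$, we obtain $x_n\in D(A)$ with
\[
\liminf\norm{x_n}>0,\qquad\norm{(ir_n^2-A)x_n}=O(r_n^2e^{-r_n/6}).
\]
So the semigroup is not exponentially stable.
\end{example}

Nor can the bound $C\delta$ in (H2) be relaxed in Theorem \ref{thm:main}. We show this for $N=1$, using the resonance mechanism known for the wave equation from \cite{CDS,CasZ}. Other examples with rough densities are given in \cite{KW}.

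\begin{example}[Resonant Density]
Let $\theta:(0,1]\to(0,\infty)$ be nondecreasing with $\theta(\delta)\to0$ and $\theta(\delta)/\delta\to\infty$ as $\delta\to0$. Let $N=1$, $P_1=\diag(1,-1)$ and $P_0=0$. Take disjoint open intervals $I_n\subset(0,1)$ and real functions $\chi_n,\psi_n\in C_c^\infty(I_n)$ such that $\chi_n=1$ near the support of $\psi_n$ and $\norm{\chi_ne^{\psi_n}}_{L_2}>n\norm{\chi_n'}_{L_2}$. For $\beta_n\ge1$ put $b_n=\beta_n^{-1}\psi_n'e^{2i\beta_n\z}$. Then
\[
|b_n(\z+\delta)-b_n(\z)|\le C_n\min(\delta,\beta_n^{-1})
\]
with $C_n$ independent of $\beta_n$. Choose $\beta_n$ so large that $|b_n|\le\frac12$ and $C_n\delta\le2^{-n}\theta(\delta)$ for $\delta\le\beta_n^{-1}$. With $b=\sum_nb_n$ the uniformly positive density
\[
\H=\begin{pmatrix}1&b\\ \bar b&1\end{pmatrix}^{-1}
\]
satisfies $|\H(\z+\delta)-\H(\z)|\le C\theta(\delta)$. On $I_n$ the function $w_n=e^{\psi_n}(e^{i\beta_n\z},-ie^{-i\beta_n\z})^\top$ solves $P_1w_n'=i\beta_n\H^{-1}w_n$. For $x_n=\H^{-1}\chi_nw_n$ we get
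\[
\norm{(i\beta_n-A_0)x_n}=\norm{\chi_n'P_1w_n}\le\frac Cn\norm{x_n}.
\]
The $x_n$ have compact support, so no dissipative boundary condition makes this system exponentially stable.
\end{example}

We do not claim that admissibility or property (D) is necessary for the exponential stability of an individual system.

\subsection{Nonlinear Feedback}\label{sub:nonlinear}

Proposition \ref{prop:estimate} involves no boundary conditions. We may therefore apply it to the Fourier transform of a trajectory cut off in time, following Burq and Zworski \cite{BZ}. This gives exponential decay under feedback which need not be linear or autonomous.

\begin{theorem}\label{thm:nonlinear}
Let $\H$ be admissible and let $\cN$ be a neutral subspace with property {\rm(D)}. Assume that $A_0x=i\beta x$, $\beta\in\R$ and $f_\cN(x)=0$ imply $x=0$. Then for every $\kappa>0$ there are $C,\gamma>0$ such that each
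\[
x\in H^1_{\rm loc}([0,\infty);X)\cap L_{2,\rm loc}([0,\infty);D(A_0))
\]
with $\dot x=A_0x$ and $\Re\sp{A_0x}x_\H\le-\kappa f_\cN(x)$ for almost all $t$ satisfies
\[
\norm{x(t)}\le Ce^{-\gamma t}\norm{x(0)},\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
There is a constant $C_1$ with
\begin{equation}\label{eq:allfreq}
\norm z^2\le C_1\big(\norm{(i\beta-A_0)z}^2+f_\cN(z)\big),\qquad z\in D(A_0),\ \beta\in\R.
\end{equation}
For large $|\beta|$ this follows from \eqref{eq:estimate}. If it failed for bounded $\beta$, there would be unit vectors $z_n$ and $\beta_n\to\beta$ for which the bracket tends to zero. As $D(A_0)$ embeds compactly into $X$, a subsequence would converge in $X$ and then also in the graph norm. Its limit contradicts the hypothesis.

Let $\chi(t)=\sin(\pi t/\tau)$ on $[0,\tau]$ and $\chi=0$ elsewhere. Then $(\frac d{dt}-A_0)(\chi x)=\dot\chi x$ on $\R$. Apply \eqref{eq:allfreq} to the Fourier transform of $\chi x$ and integrate over $\beta$. Since $f_\cN$ is the squared norm of a bounded linear map from $D(A_0)$ to $\cN^\perp$, Plancherel's Theorem gives
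\[
\int_0^\tau\chi^2E\,dt\le C_1\int_0^\tau\big(\dot\chi^2E+\chi^2f_\cN(x)\big)\,dt,\qquad E(t)=\norm{x(t)}^2.
\]
From $\dot E\le-2\kappa f_\cN(x)$ we conclude
\[
\frac\tau2E(\tau)\le\frac{C_1\pi^2}{2\tau}E(0)+\frac{C_1}{2\kappa}\big(E(0)-E(\tau)\big).
\]
For a fixed $\tau>\pi\sqrt{C_1}$ this reads $E(\tau)\le\vartheta E(0)$ with $\vartheta<1$ independent of $x$. Iteration proves the assertion.
\end{proof}

For instance, let $P_0+P_0^*\le0$ and impose $\Phi_1u\in\cL_1$ for a subspace $\cL_1$ on which $Q\le0$. At $\z=0$ allow any feedback which enforces $(\Phi_0u)^*Q\Phi_0u\ge c|\Phi_0u|^2$ with $c>0$. Then the theorem applies with $\cN=\{v_1\in\cL_1:v_1^*Qv_1=0\}\times\{0\}$. It is a statement about given trajectories. For their existence under maximal monotone feedback see \cite{A19}.

\section{Hybrid Systems}\label{sec:hybrid}

We take over the interconnection of \cite[Section 3]{AJ}. Let the input $\cB x=(\cB_1x,\cB_2x)\in\C^{Nd}$ and the output $\cC x=(\cC_1x,\cC_2x)\in\C^{Nd}$ be such that $(\cB x,\cC x)$ is an invertible linear function of $\Phi u$. A controller
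\[
\dot\xi=A_c\xi+B_cu_c,\qquad y_c=C_c\xi+D_cu_c
\]
on a finite-dimensional Hilbert space $\Xi$ is attached by $u_c=\cC_1x$, $\cB_1x=-y_c$ and $\cB_2x=0$. The closed loop operator on $X\times\Xi$ is
\begin{align*}
\A(x,\xi)&=(A_0x,\ A_c\xi+B_c\cC_1x),\\
D(\A)&=\{(x,\xi)\in D(A_0)\times\Xi:\ \cB_1x+D_c\cC_1x+C_c\xi=0,\ \cB_2x=0\}.
\end{align*}
If $\A$ is dissipative, it generates a contraction semigroup and has compact resolvent \cite[Theorem 3.1]{AJ}.

\subsection{Reduction to the Feedthrough}

Let $A_D$ be the restriction of $A_0$ to $\{x:(x,0)\in D(\A)\}$. It describes the static feedback through $D_c$, and it is dissipative if $\A$ is. Property (D) has to be checked for this operator only.

\begin{theorem}\label{thm:hybrid}
Let $\H$ be admissible, let $\A$ be dissipative and let the lossless subspace $\cN$ of $A_D$ have property {\rm(D)}. Then $\A$ generates an exponentially stable semigroup if and only if it has no eigenvalue on $i\R$.
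\end{theorem}

\begin{proof}
For $z=(x,\xi)\in D(\A)$ the vectors $(\Phi u,\xi)$ fill a subspace $\hat\cL$ of $\C^{2Nd}\times\Xi$. By \eqref{eq:balance}
\[
2\Re\sp{\A z}z=\hat q(\Phi u,\xi)+2\Re\sp{P_0u}u_{L_2}
\]
with a Hermitian quadratic form $\hat q$ satisfying $\hat q(v,0)=q(v)$. As in the static case $P_0+P_0^*\le0$ and $\hat q\le0$ on $\hat\cL$. The nonnegative form $|\xi|^2-\hat q(v,\xi)$ on $\hat\cL$ has the null space $\cN\times\{0\}$. With $y=(i\beta-\A)z$ we therefore have
\[
f_\cN(x)\le C\big(\norm y\norm z+|\xi|^2\big).
\]
Let $r=|\beta|^{1/N}$ be large and denote the left hand side of \eqref{eq:estimate} by $\mu$. Then $|\cC_1x|\le Cr^{N-1}\mu$, and the controller equation gives
\[
|\xi|\le Cr^{-N}\big(\norm y+|\cC_1x|\big)\le C\big(\norm y+r^{-1}\mu\big).
\]
Proposition \ref{prop:estimate} now yields
\[
\mu+|\xi|\le C\big(\norm y+\norm y^{1/2}\norm z^{1/2}+r^{-1}\mu\big).
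\]
For large $r$ the last term is absorbed. Since $\norm z\le C(\mu+|\xi|)$, we arrive at $\norm z\le C\norm y$ and conclude by the Gearhart-Pr\"uss Theorem.
\end{proof}

\subsection{Strictly Input Passive Controllers}

The next statement extends \cite[Corollary 3.10]{AJ} from $N=1$ to all orders. For $N=2$ and admissible $\H$ it turns the asymptotic stability in the first part of \cite[Corollary 3.11]{AJ} into exponential stability.

\begin{corollary}
Let $\H$ be admissible, let $\cB_1$ and $\cC_1$ have the same number of components, and let all eigenvalues of $A_c$ have negative real part. Assume that for some $\kappa>0$ and all $x\in D(A_0)$, $\xi$ and $u_c$
\begin{align*}
\Re\sp{A_0x}x_\H&\le\Re\sp{\cB x}{\cC x},\\
\Re\sp{A_c\xi+B_cu_c}\xi_\Xi&\le\Re\sp{u_c}{C_c\xi+D_cu_c}-\kappa|u_c|^2,\\
|\cB x|^2+|\cC_1x|^2&\ge\kappa|\Phi_0u|^2.
\end{align*}
Then $\A$ generates an exponentially stable contraction semigroup.
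\end{corollary}

\begin{proof}
Adding the first two inequalities gives $\Re\sp{\A z}z\le-\kappa|\cC_1x|^2$ for $z=(x,\xi)\in D(\A)$. By the cut-off argument $\cC_1x=0$ whenever $\Phi u$ lies in the lossless subspace of $A_D$. The boundary conditions then give $\cB x=0$, and so $\Phi_0u=0$. Lemma \ref{lem:majority} yields property (D). If $\A z=i\beta z$, we obtain in turn $\cC_1x=0$, $\xi=0$, $\cB x=0$, $\Phi_0u=0$ and $x=0$. Theorem \ref{thm:hybrid} applies.
\end{proof}

\section{Example: Euler-Bernoulli Beams with Rough Coefficients}\label{sec:beam}

Consider the equation
\[
\rho(\z)\omega_{tt}+(EI(\z)\omega_{\z\z})_{\z\z}=0,\qquad t\ge0,\ \z\in(0,1),
\]
with bounded and uniformly positive $\rho$ and $EI$. It has the form \eqref{eq:phs} with $P_0=P_1=0$ and
\[
x=\begin{pmatrix}\rho\omega_t\\ \omega_{\z\z}\end{pmatrix},\qquad\H=\diag(\rho^{-1},EI),\qquad P_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
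\]
We assume (H1) and (H2), which hold if $\rho$ and $EI$ have bounded variation. By Lemma \ref{lem:transmitting} the density is admissible. The requirement $u\in H^2$ makes velocity, angular velocity, bending moment and shear force continuous, so chains of rigidly joined beams are included.

\begin{theorem}\label{thm:beam}
Impose at each end two independent homogeneous linear conditions with real coefficients on $(u,u')$, such that $A$ is dissipative. Then the beam is exponentially stable if and only if it is asymptotically stable.
\end{theorem}

\begin{proof}
Let the beam be asymptotically stable. Then $A$ has no eigenvalue on $i\R$. We have $\cL=\cL_1\times\cL_0$ and $\cN_A=\cN_1\times\cN_0$, where $\cN_j\subset\cL_j$ is invariant under complex conjugation. As the energy is not conserved, $\dim\cN_j\le1$ for at least one $j$. For $v\in\cN_A^\infty$ the component $v_j$ is then a multiple of $(a,0)$ or of $(0,a)$ with $a\in\R^2$. Put $h=\H(j)$. By \eqref{eq:N2} these vectors lie in $E_{cs}(h)$ or $E_{cu}(h)$ only if $a\in Y_h^-$. But $B$ is negative definite on $Y_h^-$, whereas $a^*Ba=0$ for real $a$. Hence $v_j=0$ for all $v$ occurring in property (D), and part 3 of Theorem \ref{thm:main} applies.
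\end{proof}

\begin{example}[Clamped Beam with Force or Moment Feedback]
Let $\omega(t,0)=\omega_\z(t,0)=0$ and
\[
(EI\omega_{\z\z})_\z(t,1)=\alpha_1\omega_t(t,1),\qquad(EI\omega_{\z\z})(t,1)=-\alpha_2\omega_{t\z}(t,1)
\]
with $\alpha_1,\alpha_2\ge0$. For $u=(u_1,u_2)$ the boundary conditions read
\[
u_1(0)=u_1'(0)=0,\qquad u_2'(1)=\alpha_1u_1(1),\qquad u_2(1)=-\alpha_2u_1'(1),
\]
and $\Re\sp{Ax}x_\H=-\alpha_1|u_1(1)|^2-\alpha_2|u_1'(1)|^2$. We claim that \emph{the beam is exponentially stable if and only if $\alpha_1+\alpha_2>0$.}

For $\alpha_1=\alpha_2=0$ the energy is conserved. Otherwise $\dim\cN_1\le1$, so (D) holds by the preceding proof. It remains to exclude imaginary eigenvalues, which we do by the positivity argument of Leighton and Nehari \cite{LN}. Let $Ax=i\beta x$. Then $u_2(1)=u_2'(1)=0$, and $u_1(1)=0$ or $u_1'(1)=0$. If $\beta=0$, then $u$ is affine and hence zero. If $\beta\ne0$, the function
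\[
y(s)=(u_1,\,-u_1',\,i\beta u_2,\,-i\beta u_2')(1-s)
\]
solves
\[
y_1'=y_2,\qquad y_2'=EI(1-s)^{-1}y_3,\qquad y_3'=y_4,\qquad y_4'=\beta^2\rho(1-s)y_1.
\]
If $x\ne0$, we may normalize $y(0)$ to be the first or second unit vector. The coefficients are nonnegative, so Picard iteration shows that all components are nonnegative and nondecreasing. Thus $y_1(1)+y_2(1)\ge1$, which contradicts the conditions at the clamped end.

For force feedback ($\alpha_2=0$) and rigid joints this removes the conditions $\rho(\z-)\le\rho(\z+)$ and $EI(\z-)\ge EI(\z+)$ of \cite{CDKP,A20b}, and it allows infinitely many joints. Pure moment feedback ($\alpha_1=0$) was treated for constant coefficients in \cite{CKMWW} and is not covered by the criteria of \cite{AJ}, see Remark 4.2 there. By Theorem \ref{thm:nonlinear}, applied with the same lossless subspace, the decay stays exponential if each nonzero feedback $s\mapsto\alpha_js$ is replaced by a function $\varphi_j(t,s)$ with $\Re(\bar s\varphi_j(t,s))\ge c|s|^2$ and $|\varphi_j(t,s)|\le C|s|$, where $c>0$.
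\end{example}

\end{document}
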